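\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}

\numberwithin{equation}{section}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HH}{H}
\newcommand{\D}{\mathrm{D}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
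\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\Rd}{\mathsf{R}}
\newcommand{\GGm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sheafHom}{\mathcal{H}om}
\newcommand{\sira}{\xrightarrow{\sim}}
\newcommand{\sptag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{Tag~#1}}

\title[Decomposing the derived category of a gerbe]
{A short proof of the decomposition of the derived category of a gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bergh and Schn\"urer, the unbounded derived category
$\D_\qc$ of a gerbe with diagonalizable band, over any algebraic stack,
is the product of its homogeneous parts. We give a short proof.

We expand the inertial action on a complex in the characters of the band.
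The group law shows that the coefficients are orthogonal idempotents in the
derived category, and their images are the homogeneous parts. The argument
uses neither torsion pairs nor descent for $\infty$-categories, and it does
not pass through the case of a trivial gerbe.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sheaves twisted by a Brauer class originate in the work of
Giraud~\cite{giraud}, and their derived categories were studied
systematically by C\u{a}ld\u{a}raru~\cite{caldararu} and
Lieblich~\cite{lieblich}. In Lieblich's approach, a twisted sheaf is a sheaf
on a gerbe on which the band acts through a given character~$\chi$. Such a
sheaf is called \emph{$\chi$-homogeneous}. On a gerbe $X$, the complexes
whose cohomology sheaves are quasi-coherent and $\chi$-homogeneous form a
full subcategory $\D_{\qc,\chi}(X)$ of $\D_\qc(X)$. The basic result on these
subcategories is the following theorem of Bergh and Schn\"urer
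\cite[Theorems~1 and~5.4]{bs}, of which we give a new proof.

\begin{mtheorem}[see Theorem~\ref{t:main}]
\label{t:intro}
Suppose that $\Delta$ is a diagonalizable group, that $A$ is its group of
characters, and that $X$ is a $\Delta$-gerbe over an algebraic stack~$S$.
Then the functor
\[
\prod_{\chi\in A}\D_{\qc,\chi}(X)\to\D_\qc(X),
\qquad
(\cF_\chi)_{\chi\in A}\mapsto\bigoplus_{\chi\in A}\cF_\chi,
\]
is a triangulated equivalence. The resulting grading is compatible with
tensor products and internal homs.
\end{mtheorem}

For a quasi-compact, separated scheme $S$, the decomposition is due to
Lieblich \cite[Section~2.2.4]{lieblich}. He obtains it from an equivalence
$\D(\Qcoh(X))\cong\D_\qc(X)$, which is not available for general stacks
\cite[Theorem~1.3]{hnr}. Bergh and Schn\"urer proceed in three steps. They
decompose $\Qcoh(X)$. They show that the $\Ext$-groups between the parts
vanish, by reducing to a trivial gerbe over an affine scheme, where
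Lieblich's equivalence applies. Finally, they prove a general theorem which
lifts torsion pairs to bounded complexes and then, through systems of
truncations, to unbounded ones.

Later treatments use $\infty$-categories, and also apply to derived stacks,
which we do not consider. For $\GGm$-gerbes, Binda and Porta
\cite[Section~5]{bp} construct the homogeneous components from the action of
$\BB\GGm$ on the gerbe. They reduce to the trivial gerbe and use the
description of complexes on $\BB\GGm$ as graded complexes; see also Kurama
\cite[Section~5]{kurama}. Bu, P\u{a}durariu and Toda
\cite[Lemma~3.4.1]{bpt} deduce a version for coherent complexes and tori
over $\bC$ from a tensor product theorem of Gaitsgory and Rozenblyum.

All these arguments need the derived category of a classifying stack, or of a
gerbe over a scheme, to be understood first. Ours works directly with a single
complex $\cF$ on $X$, inside the ordinary derived category. A point $g$ of
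$\Delta$ acts on the terms of $\cF$, and so defines an automorphism
$\theta_g$. We expand it as
\begin{equation}
\label{eq:idea}
\theta_g=\sum_{\chi\in A}\chi(g)\,e_\chi ,
\end{equation}
where the $e_\chi$ are endomorphisms of $\cF$ in $\D_\qc(X)$. Comparing
coefficients in $\theta_g\theta_h=\theta_{gh}$ shows that the $e_\chi$ are
orthogonal idempotents. Splitting them proves the theorem.

For modules, this computation is the classical proof that a representation of
a diagonalizable group is graded (see \cite[Expos\'e~I, 4.7.3]{sga3} and
\cite[I.2.11]{jantzen}), and it underlies the decomposition of $\Qcoh(X)$ in
\cite[Proposition~2.2.1.6]{lieblich}. Bergh and Schn\"urer
\cite[Remark~5.11]{bs} consider applying it to arbitrary $\cO_X$-modules,
hence to the terms of a complex, and they point out that the necessary
projection formula fails for such modules. Our contribution is the
observation that the formula is only needed up to quasi-isomorphism. Its
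derived version gives a meaning to \eqref{eq:idea}, and the classical
computation can then be carried out in the triangulated category itself.

We do not reprove the theorem on torsion pairs \cite[Theorem~2]{bs}, which is
no longer needed for Theorem~\ref{t:intro}, nor the application to
Brauer--Severi schemes \cite[Theorem~3]{bs}.

\subsection*{Outline}
Section~\ref{sec:expansion} shows that morphisms parametrized by $\Delta$ have
unique expansions in characters. Section~\ref{sec:action} applies this to the
inertial action and produces the idempotents. Theorem~\ref{t:intro} is deduced
in Section~\ref{sec:decomposition}.

\subsection*{Notation and conventions}
Algebraic stacks are understood in the sense of \cite{stacks}, with no
finiteness or separation hypotheses. A diagonalizable group is a group scheme
$\Delta=\Spec\bZ[A]$, where $A$ is a finitely generated abelian group, written
multiplicatively.

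Let $X$ be an algebraic stack. We write $\D(X)$ for the unbounded derived
category of $\cO_X$-modules, and $\D_\qc(X)$ for the full subcategory of
complexes $\cF$ whose cohomology sheaves $\HH^n(\cF)$ are quasi-coherent. It is
a triangulated category with coproducts, and these commute with $\HH^n$. We
write $\otimes$ for the derived tensor product and $\sheafHom(\cG,-)$ for the
right adjoint of $-\otimes\cG$ on $\D_\qc(X)$.

The category $\D_\qc(X)$ can be formed on the lisse--\'etale site, as in
\cite{bs}, or on the flat--fppf site, and the results are equivalent
\cite[\sptag{07B9}]{stacks}. The equivalence is induced by exact pull-back
functors from the big \'etale site, and it respects cohomology sheaves and
tensor products. We use the flat--fppf site. Its objects are the schemes $U$
with a flat morphism to $X$, so it contains $\Delta\times U$ whenever it
contains~$U$. If $\Delta$ is smooth, our argument works verbatim on the
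lisse--\'etale site.

For a sheaf of sets $T$, let $X/T$ denote the localized site, whose objects
are the pairs $(U,u)$ with $u\in T(U)$. Restriction to $X/T$ is given by
$\cF|_T(U,u)=\cF(U)$. It is exact and commutes with coproducts and derived
tensor products. We use the same symbol for a morphism and its restrictions.
We view $\Delta$ as the sheaf $U\mapsto\Delta(U)$, and write $\Delta(T)$ for
the group of morphisms $T\to\Delta$. The identity $t\in\Delta(\Delta)$ is
called the \emph{universal point}.

Beyond these foundations, we use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item
\label{f:affine}
If $\cF\in\D_\qc(X)$ and $U$ is an affine scheme in the site, then the
canonical map $\HH^n(U,\cF)\to\HH^n(\cF)(U)$ is bijective for all $n$. This is
\cite[\sptag{0BKZ}]{stacks}. Its hypotheses are that affine objects cover
every object, and that the sheaves $\HH^n(\cF)$ have no higher cohomology on
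them.
\item
\label{f:split}
In a triangulated category with countable coproducts, every idempotent splits
\cite[Proposition~3.2]{bn}.
\end{enumerate}

\section{Expansion in characters}
\label{sec:expansion}

In this section, $X$ is any algebraic stack and $\Delta=\Spec\bZ[A]$ is any
diagonalizable group. No action of $\Delta$ is involved yet.

\begin{notation}
For $\cF\in\D_\qc(X)$, put $\cF[A]=\bigoplus_{\chi\in A}\cF$. Let
$\iota_\chi\colon\cF\to\cF[A]$ and $\pr_\chi\colon\cF[A]\to\cF$ be the
inclusion of and the projection onto the summand with index $\chi$. For
$g\in\Delta(T)$, define \emph{evaluation at $g$} by
\[
\ev_g\colon\cF[A]|_T\to\cF|_T,\qquad \ev_g\circ\iota_\chi=\chi(g),
\]
where $\chi(g)\in\cO_X(T)^\times$ acts by multiplication. It is natural
in~$\cF$. If $T$ is the final sheaf and $g=1$, we get the summation map
$\ev_1\colon\cF[A]\to\cF$.
\end{notation}

The next lemma is a form of the projection formula for the affine morphism
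$\Delta\times X\to X$. We include the proof.

\begin{lemma}
\label{l:expansion}
For all $\cF,\cG\in\D_\qc(X)$, the map
\[
\Hom_{\D(X)}(\cF,\cG[A])\to\Hom_{\D(X/\Delta)}(\cF|_\Delta,\cG|_\Delta),
\qquad u\mapsto\ev_t\circ u,
\]
is bijective.
\end{lemma}

\begin{proof}
Let $\Rd j_*$ be the right adjoint of restriction $\D(X)\to\D(X/\Delta)$. It
suffices to show that the morphism $b\colon\cG[A]\to\Rd j_*(\cG|_\Delta)$
adjoint to $\ev_t$ is a quasi-isomorphism. The map $\HH^n(b)$ is the
sheafification of the map of presheaves
\[
\bigoplus_{\chi\in A}\HH^n(U,\cG)\to\HH^n(\Delta\times U,\cG),
\qquad
(s_\chi)_\chi\mapsto\sum_\chi\chi\cdot s_\chi|_{\Delta\times U}.
\]
If $U=\Spec R$, then $\Delta\times U=\Spec R[A]$, and \ref{f:affine}
identifies this map with
\[
\HH^n(\cG)(U)\otimes_R R[A]\to\HH^n(\cG)(\Delta\times U).
\]
The latter is bijective because $\HH^n(\cG)$ is quasi-coherent. As every
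object is covered by affine ones, $\HH^n(b)$ is an isomorphism.
\end{proof}

\section{The inertial action on complexes}
\label{sec:action}

From now on, $X$ is a gerbe banded by $\Delta$ over an algebraic stack $S$. We
expand the inertial action by means of Lemma~\ref{l:expansion} and study the
coefficients.

The banding makes each $g\in\Delta(U)$ an automorphism of the object $U\to X$
of the site, compatibly with morphisms of objects. Hence $\Delta(U)$ acts
linearly on $\cF(U)$ for every $\cO_X$-module $\cF$, quasi-coherent or not.
This is the \emph{inertial action}. Since it is given by restriction maps of
$\cF$, every morphism of modules is equivariant, and the action on a tensor
product is the diagonal one.

A point $g\in\Delta(T)$ therefore gives an automorphism $\theta_g$ of
$\cF|_T$, which acts on sections over $(U,u)$ by $g(u)\in\Delta(U)$. We apply
it termwise to complexes. It commutes with all chain maps, hence with inverses
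of quasi-isomorphisms, so we obtain automorphisms
\[
\theta_g\colon\cF|_T\sira\cF|_T
\]
in $\D(X/T)$ which are natural in $\cF\in\D(X)$. By construction, we have
$\theta_1=\id$ and $\theta_{gh}=\theta_g\theta_h$, and $\HH^n(\theta_g)$ is
the inertial action of $g$ on $\HH^n(\cF)$. Choosing K-flat representatives, we
see that $g$ acts on $\cF\otimes\cG$ by $\theta_g\otimes\theta_g$.

\begin{definition}
\label{d:homogeneous}
Let $\chi$ be a character of $\Delta_S$. A quasi-coherent sheaf $\cF$ is
\emph{$\chi$-homogeneous} if every $g\in\Delta(U)$ acts on $\cF(U)$ as
$\chi(g)$, for all $U$. In other words, $\theta_t=\chi(t)$ on $\cF|_\Delta$.
An object of $\D_\qc(X)$ is \emph{$\chi$-homogeneous} if all its cohomology
sheaves are. These objects form the full subcategory $\D_{\qc,\chi}(X)$.
\end{definition}

\begin{remark}
In \cite[Definition~4.2]{bs}, the condition is imposed for all schemes $V$ over
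$X$, flat or not. This gives the same notion for quasi-coherent sheaves,
because every pair $(V,g)$ with $g\in\Delta(V)$ maps, \'etale locally on $V$,
to a pair $(\Delta\times U,t)$ with $U$ smooth over~$X$.
\end{remark}

\begin{construction}
Let $\cF\in\D_\qc(X)$. By Lemma~\ref{l:expansion}, there is a unique morphism
$c=c_\cF\colon\cF\to\cF[A]$ with $\theta_t=\ev_t\circ c$. Restricting this
equation along any $g\colon T\to\Delta$ gives
\begin{equation}
\label{eq:expansion}
\theta_g=\ev_g\circ c ,
\end{equation}
which is the precise form of \eqref{eq:idea}. For $\chi\in A$, we put
\[
e_\chi=\pr_\chi\circ c\colon\cF\to\cF .
\]
\end{construction}

\begin{proposition}
\label{p:idempotents}
The morphisms $c$ and $e_\chi$ have the following properties.
\begin{enumerate}
\item
\label{i:natural}
They are natural in $\cF\in\D_\qc(X)$, and $\HH^n(c_\cF)=c_{\HH^n(\cF)}$ for
all $n$.
\item
\label{i:unit}
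We have $\ev_1\circ c=\id$.
\item
\label{i:mult}
We have $c\circ e_\chi=\iota_\chi\circ e_\chi$. In particular,
$e_\chi^2=e_\chi$, and $e_\psi e_\chi=0$ for $\psi\neq\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{i:natural}
For a morphism $f\colon\cF\to\cG$, we have
\[
\ev_t\circ f[A]\circ c_\cF=f\circ\theta_t=\theta_t\circ f
=\ev_t\circ c_\cG\circ f ,
\]
so $f[A]\circ c_\cF=c_\cG\circ f$ by Lemma~\ref{l:expansion}. Applying $\HH^n$
to $\theta_t=\ev_t\circ c_\cF$ shows that $\HH^n(c_\cF)$ satisfies the
equation which defines $c_{\HH^n(\cF)}$.

\ref{i:unit}
This is \eqref{eq:expansion} for $g=1$.

\ref{i:mult}
Let $(g,h)$ be the universal point of the diagonalizable group
$\Delta\times\Delta$. Write $\cF[A\times A]=\bigoplus_{\chi\in A}\cF[A]$, where
$\chi$ is the second index, so that $\ev_{(g,h)}$ equals $\chi(h)\,\ev_g$ on
the copy of $\cF[A]$ with index $\chi$. Consider the two morphisms
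\[
u=\bigoplus_{\chi\in A}c,\qquad v=\bigoplus_{\chi\in A}\iota_\chi
\]
from $\cF[A]$ to $\cF[A\times A]$. On the summand of $\cF[A]$ with index
$\chi$, the composition $\ev_{(g,h)}\circ u$ is $\chi(h)\theta_g$ by
\eqref{eq:expansion}, and the composition $\ev_{(g,h)}\circ v$ is
$\chi(h)\chi(g)$. Thus
\[
\ev_{(g,h)}\circ u=\theta_g\circ\ev_h,
\qquad
\ev_{(g,h)}\circ v=\ev_{gh}.
\]
Composing with $c$ and using \eqref{eq:expansion} again, we get
\[
\ev_{(g,h)}\circ u\circ c=\theta_g\theta_h=\theta_{gh}
=\ev_{(g,h)}\circ v\circ c .
\]
Lemma~\ref{l:expansion} for $\Delta\times\Delta$ now gives
$u\circ c=v\circ c$. Projecting onto the copy of $\cF[A]$ with index $\chi$
yields $c\circ\pr_\chi\circ c=\iota_\chi\circ\pr_\chi\circ c$, which is the
first claim. The others follow by composing with $\pr_\chi$ and $\pr_\psi$.
\end{proof}

Although homogeneity is defined in terms of cohomology sheaves, it can now be
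read off from the complex itself.

\begin{corollary}
\label{c:homogeneous}
For $\cF\in\D_\qc(X)$ and $\chi\in A$, the following are equivalent.
\begin{enumerate}
\item
\label{i:hom}
The complex $\cF$ is $\chi$-homogeneous.
\item
\label{i:e}
The idempotent $e_\chi$ is the identity of $\cF$.
\item
\label{i:theta}
We have $\theta_t=\chi(t)$ as endomorphisms of $\cF|_\Delta$ in
$\D(X/\Delta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Conditions \ref{i:e} and \ref{i:theta} are both equivalent to $c=\iota_\chi$,
by Proposition~\ref{p:idempotents}\ref{i:mult} and Lemma~\ref{l:expansion},
respectively. For a sheaf, \ref{i:theta} is the definition of \ref{i:hom}. For
a complex, \ref{i:hom} therefore says that $\HH^n(e_\chi)=\id$ for all $n$, by
Proposition~\ref{p:idempotents}\ref{i:natural}. This is equivalent to
\ref{i:e}, since an invertible idempotent is the identity.
\end{proof}

\section{The decomposition of the derived category}
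\label{sec:decomposition}

We now prove Theorem~\ref{t:intro} in the full form of
\cite[Theorem~5.4]{bs}.

\begin{theorem}
\label{t:main}
Suppose that $X$ is a gerbe over an algebraic stack $S$, banded by the
diagonalizable group $\Delta=\Spec\bZ[A]$.
\begin{enumerate}
\item
\label{i:equivalence}
For every character $\chi$ of $\Delta_S$, the subcategory $\D_{\qc,\chi}(X)$
of $\D_\qc(X)$ is triangulated. The functor
\begin{equation}
\label{eq:main}
\prod_{\chi\in A}\D_{\qc,\chi}(X)\to\D_\qc(X),
\qquad
(\cF_\chi)_{\chi\in A}\mapsto\bigoplus_{\chi\in A}\cF_\chi,
\end{equation}
is a triangulated equivalence.
\item
\label{i:monoidal}
If $\chi$ and $\psi$ are characters of $\Delta_S$, and if
$\cF\in\D_{\qc,\chi}(X)$ and $\cG\in\D_{\qc,\psi}(X)$, then
\[
\cF\otimes\cG\in\D_{\qc,\chi\psi}(X),
\qquad
\sheafHom(\cG,\cF)\in\D_{\qc,\chi\psi^{-1}}(X).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A character of $\Delta_S$ is a locally constant function from $S$ to $A$. The
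assertions about such characters can be checked on the members of a partition
of $S$ into open and closed substacks. So we need only consider characters
in~$A$.

\textbf{Essential surjectivity.}
Let $\cF\in\D_\qc(X)$. By \ref{f:split}, the idempotent $e_\chi$ is the
projection onto a direct summand $\cF_\chi$ of $\cF$ in $\D_\qc(X)$.
Naturality with respect to the split monomorphism $\cF_\chi\to\cF$ shows that
$e_\chi$ is the identity on $\cF_\chi$. Hence $\cF_\chi$ is $\chi$-homogeneous
by Corollary~\ref{c:homogeneous}.

The endomorphisms $\HH^n(e_\chi)$ of $\HH^n(\cF)$ are orthogonal idempotents
with images $\HH^n(\cF_\chi)$. They are the components of the map $\HH^n(c)$
into the direct sum $\HH^n(\cF)[A]$. So, locally, a section of $\HH^n(\cF)$ is
killed by all but finitely many of them, and it is the sum of its images by
Proposition~\ref{p:idempotents}\ref{i:unit}. Thus
$\HH^n(\cF)=\bigoplus_\chi\HH^n(\cF_\chi)$ for all $n$, and
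$\bigoplus_\chi\cF_\chi\to\cF$ is an isomorphism.

\textbf{Full faithfulness.}
Let $(\cF_\chi)$ and $(\cG_\chi)$ be objects in the source of \eqref{eq:main},
and put $\cG'_\chi=\bigoplus_{\psi\neq\chi}\cG_\psi$. Since
\[
\Hom\Bigl(\bigoplus_\chi\cF_\chi,\bigoplus_\psi\cG_\psi\Bigr)
=\prod_\chi\Hom(\cF_\chi,\cG_\chi\oplus\cG'_\chi),
\]
we have to show that every morphism $f\colon\cF_\chi\to\cG'_\chi$ is zero. On
$\cG_\psi$ with $\psi\neq\chi$, we have $e_\chi=e_\chi e_\psi=0$. By
naturality, $e_\chi=0$ on the coproduct $\cG'_\chi$ as well. Hence
$f=f\circ e_\chi=e_\chi\circ f=0$.

\textbf{Triangulated and monoidal structure.}
As \eqref{eq:main} is an equivalence, an object is $\chi$-homogeneous if and
only if it receives no nonzero morphism from a $\lambda$-homogeneous object
with $\lambda\in A\setminus\{\chi\}$. So $\D_{\qc,\chi}(X)$ is the right
orthogonal of a class of objects stable under shifts, and is therefore
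triangulated. The functor \eqref{eq:main} is triangulated because coproducts
of distinguished triangles are distinguished. This proves
\ref{i:equivalence}.

Let $\cF$ and $\cG$ be as in \ref{i:monoidal}. By
Corollary~\ref{c:homogeneous}, the universal point acts on $\cF\otimes\cG$ by
$\theta_t\otimes\theta_t=\chi(t)\psi(t)$, so $\cF\otimes\cG$ is
$\chi\psi$-homogeneous. Finally, let $\cE$ be $\lambda$-homogeneous with
$\lambda\neq\chi\psi^{-1}$. Then $\cE\otimes\cG$ is $\lambda\psi$-homogeneous
and $\lambda\psi\neq\chi$, so
\[
\Hom(\cE,\sheafHom(\cG,\cF))=\Hom(\cE\otimes\cG,\cF)=0 .
\]
Hence $\sheafHom(\cG,\cF)$ is $\chi\psi^{-1}$-homogeneous.
\end{proof}

We end with a comment on the hypotheses and one on the role of the derived
category.

\begin{remark}
The gerbe structure was used only through the homomorphism from
$\Delta\times X$ to the inertia stack of $X$. The proof therefore decomposes
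$\D_\qc(X)$ for every algebraic stack $X$ equipped with such a homomorphism.
The decomposition of $\Qcoh(X)$ was not assumed. It is the case of complexes
concentrated in degree zero.
\end{remark}

\begin{remark}
The category of all $\cO_X$-modules on the lisse--\'etale site does not
decompose, as was suspected in \cite[Remark~5.11]{bs}. Take $X=\BB\GGm$ over
$\bC$, let $U=\Spec\bC\to X$ be the standard atlas, and let $\cF$ be the free
$\cO_X$-module on the sheaf represented by $U$. Every covering of $U$ has a
section, so sheafification does not change sections over $U$. Hence $\cF(U)$
is the group algebra of the abstract group $\bC^\times$, on which
$\GGm(U)=\bC^\times$ acts by translation. Its elements have finite support, so
none but zero is a common eigenvector. Thus $\cF$ is not a sum of homogeneous
submodules, and one cannot decompose an arbitrary complex term by term.
\end{remark}

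\end{document}
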